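\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sork}{sork}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Products of free groups and the opposition involution]{Products of free groups in Lie groups and the opposition involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

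\subjclass[2020]{22E15, 17B20, 17B22}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Campagnolo and Kammeyer that determines the largest direct power of \(F_2\) contained in a simple Lie group. No classification of subalgebras is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let \(F_2\) be the free group on two letters. Campagnolo and Kammeyer~\cite{CK} determined which direct powers of \(F_2\) occur as abstract subgroups of a given Lie group. Their answer compares the following two invariants.

\begin{definition}
The \emph{free subgroup rank} \(\nu(G)\) of a group \(G\) is the supremum of all \(n \ge 0\) for which \(G\) has a subgroup isomorphic to \((F_2)^n\).
\end{definition}

\begin{definition}
A subset of a root system \(\Phi\) is \emph{strongly orthogonal} if any two distinct members \(\alpha, \beta\) satisfy \((\alpha,\beta) = 0\) and \(\alpha \pm \beta \notin \Phi\). The largest size of such a subset is the \emph{strong orthogonal rank} \(\sork \Phi\).
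\end{definition}

We write \(\Phi(\g)\) for the root system of a complex semisimple Lie algebra~\(\g\). Our aim is a simpler proof of the main result of~\cite{CK}.

\begin{theorem}[Campagnolo--Kammeyer] \label{thm:simple}
Suppose that \(G\) is a connected simple Lie group with Lie algebra \(\g_0\), and put \(\g = \g_0 \otimes_\R \C\).
\begin{enumerate}[(i)]
\item \label{item:complex} If \(\g_0\) admits a complex structure, then \(\nu(G) = \sork \Phi(\g_0)\).
\item \label{item:real} If \(\g_0\) admits no complex structure and is not one of the algebras in~\eqref{item:sopq}, then \(\nu(G) = \sork \Phi(\g)\).
\item \label{item:sopq} If \(\g_0 \cong \mathfrak{so}(p,q)\) with \(p, q\) odd and \(p+q \equiv 0 \bmod 4\), then \(\nu(G) = \sork \Phi(\g) - 1\).
\end{enumerate}
\end{theorem}

We obtain all three parts from a single formula. For semisimple \(\g_0\), two involutions act on the Dynkin diagram of \(\g\). One is the \emph{opposition involution} \(-w_0\), where \(w_0\) is the longest element of the Weyl group. The other is induced by a Cartan involution \(\theta\) of \(\g_0\), as recalled in Section~\ref{sec:prelim}.

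\begin{theorem} \label{thm:semisimple}
For a connected semisimple Lie group \(G\), the free subgroup rank \(\nu(G)\) is the number of orbits of \(\langle \theta, -w_0 \rangle\) on the simple roots of \(\g\).
\end{theorem}

\begin{example}
In type \(E_6\), the opposition involution is the only nontrivial symmetry of the diagram, so every real form has \(\nu = 4\). In type \(D_4\), the opposition involution is trivial, while the Cartan involution of \(\mathfrak{so}(7,1)\) exchanges two nodes. Thus \(\nu(\operatorname{SO}(8)) = 4\) but \(\nu(\operatorname{SO}^0(7,1)) = 3\).
\end{example}

Here is the idea of the proof. By passing to Zariski closures, one sees that \(\nu(G)\) is the largest number of commuting copies of \(\mathfrak{su}(2)\) and \(\mathfrak{sl}_2(\R)\) in \(\g_0\). Given \(n\) such copies, their subalgebras \(\mathfrak{so}(2)\) span an \(n\)-dimensional space. This space generates a compact torus, so we may take it to be fixed by \(\theta\). Moreover, each of its elements is conjugate in \(\g\) to its own negative. Since a Weyl group orbit has exactly one dominant point, these two properties bound \(n\) by the dimension of the common fixed space of \(\theta\) and \(-w_0\). Conversely, the fixed space of \(-w_0\) has a basis of strongly orthogonal roots which is permuted by \(\theta\). The \(\theta\)-orbits in this basis give commuting semisimple subalgebras of \(\g_0\), so the bound is attained.

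\medskip
The only earlier proof of Theorem~\ref{thm:simple} that we know of is the original one. There, the upper bound is obtained by an induction through Dynkin's lists of maximal subalgebras \cite[Section~4]{CK}. The lower bound is proved separately for complex algebras, split forms, forms with a compact Cartan subalgebra, and three further families, and part~\eqref{item:sopq} takes an additional argument with Cayley transforms \cite[Section~5]{CK}. All of this is replaced by the two steps above. Theorem~\ref{thm:semisimple} uses no classification at all. To rewrite it as Theorem~\ref{thm:simple}, we only need the symmetries of the Dynkin diagrams and the list of real forms of \(\mathfrak{so}(4k,\C)\).

Several ingredients are borrowed, although we prove them in full. The passage between free groups and three-dimensional subalgebras follows~\cite{CK}. The basis of strongly orthogonal roots is Kostant's \emph{cascade}~\cite{Kostant}. Moreau~\cite[Section~2]{Moreau} studied how a Cartan involution acts on the cascade, in particular for maximally noncompact Cartan subalgebras. The fixed space of \(-w_0\) and its relation to orbits that are stable under negation are familiar from work on proper actions by Benoist~\cite{Benoist}, Okuda~\cite{Okuda}, and Boche\'nski--Tralle~\cite{BT}. In particular, Lemma~\ref{lemma:bound} is a \(\theta\)-equivariant form of an argument that Boche\'nski and Ogryzek apply to hyperbolic elements \cite[proof of Theorem~2]{BO}. Our contribution is to apply these tools to \emph{elliptic} elements and a maximally \emph{compact} Cartan subalgebra. Then \(\mathfrak{su}(2)\) and \(\mathfrak{sl}_2(\R)\) are treated alike, and the upper and lower bounds agree for every real form.

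\medskip
Section~\ref{section:free-rank} translates the problem to Lie algebras, and Section~\ref{section:roots} contains two lemmas on root systems. We prove Theorem~\ref{thm:semisimple} in Section~\ref{section:semisimple} and deduce Theorem~\ref{thm:simple} in Section~\ref{section:simple}. No result of~\cite{CK} is assumed.

\section{Free subgroup rank and commuting subalgebras}
\label{section:free-rank}

We first express \(\nu(G)\) in terms of the Lie algebra. The group \(G\) need not be linear, and its center may be infinite.

\begin{proposition} \label{prop:subalgebras}
For a connected semisimple Lie group \(G\) with Lie algebra \(\g_0\), the following are equivalent.
\begin{enumerate}[(a)]
\item \label{item:free} \(G\) contains \((F_2)^n\).
\item \label{item:ss} \(\g_0\) contains \(n\) pairwise commuting nonzero semisimple subalgebras.
\item \label{item:three} \(\g_0\) contains \(n\) pairwise commuting subalgebras, each isomorphic to \(\mathfrak{su}(2)\) or \(\mathfrak{sl}_2(\R)\).
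\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{item:free} \(\Rightarrow\) \eqref{item:ss}. The kernel of \(\Ad\) is central, so \(\Ad\) is injective on each factor \(\Gamma_j\) of \((F_2)^n\). The Zariski closures \(H_j\) of the groups \(\Ad \Gamma_j\) in the real algebraic group \(\Aut(\g_0)\) commute pairwise. A real algebraic group has finitely many connected components, so the unit component of \(H_j\) contains a finite index subgroup of \(\Ad \Gamma_j\) and is not solvable. The Lie algebras of the \(H_j\) are therefore commuting nonsolvable subalgebras of \(\operatorname{Lie} \Aut(\g_0) \cong \g_0\). Take a Levi subalgebra of each.

\eqref{item:ss} \(\Rightarrow\) \eqref{item:three}. A nonzero compact semisimple Lie algebra contains the \(\mathfrak{su}(2)\) attached to a root. A noncompact one contains the \(\mathfrak{sl}_2(\R)\) attached to a restricted root \cite[Proposition~6.52]{Knapp}.

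\eqref{item:three} \(\Rightarrow\) \eqref{item:free}. The corresponding connected Lie subgroups \(S_j \le G\) commute pairwise. Each \(S_j\) maps onto its adjoint group \(\operatorname{SO}(3)\) or \(\operatorname{PSL}_2(\R)\), and it is classical that both of these contain \(F_2\). Lifting two free generators gives \(F_2 \cong \Gamma_j \le S_j\). The product \(\Gamma_1 \cdots \Gamma_n\) is direct, because an element of \(\Gamma_j\) that lies in the product of the other factors is central in \(\Gamma_j\), hence trivial.
\end{proof}

\section{Strongly orthogonal roots and the longest element}
\label{section:roots}

Let \(\Phi\) be a reduced root system in a Euclidean space \(E\), with reflections \(s_\alpha\) and Weyl group \(W\). For the sake of induction, \(\Phi\) need not span \(E\) and may be empty. Fix a vector \(v \in E\) orthogonal to no root, and call \(\alpha \in \Phi\) positive if \((\alpha,v) > 0\). Let \(C\) be the closed dominant chamber, and let \(w_0\) be the unique element of \(W\) that makes all positive roots negative. We will use two basic facts \cite[Sections~9.4 and~10.3]{Humphreys}: every \(W\)-orbit meets \(C\) in exactly one point, and the difference of two distinct roots with positive inner product is a root.

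Let \(\theta\) be an orthogonal map of \(E\) with \(\theta^2 = 1\), \(\theta \Phi = \Phi\), and \(\theta v = v\). Then \(\theta\) normalizes \(W\), and both \(\theta\) and \(-w_0\) preserve \(C\). We set
\[ U = \{ x \in E \colon \theta x = x \text{ and } w_0 x = -x \}. \]

\begin{lemma} \label{lemma:bound}
Let \(X \subset E\) be a linear subspace such that \(\theta x = x\) and \(-x \in Wx\) for all \(x \in X\). Then \(\dim X \le \dim U\).
\end{lemma}

\begin{proof}
For \(x \in X\), the orbit \(Wx\) is preserved by \(\theta\) and by \(-w_0\). Both maps therefore fix the unique point of \(Wx \cap C\), which means that this point lies in \(U\). So \(X\) is covered by the finitely many subspaces \(wU\) with \(w \in W\), and hence is contained in one of them.
\end{proof}

The next lemma is due to Kostant \cite[Theorem~1.8 and Proposition~1.10]{Kostant}. We arrange the proof so that the invariance under \(\theta\) is visible.

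\begin{lemma} \label{lemma:cascade}
There is a \(\theta\)-stable strongly orthogonal set \(B\) of positive roots such that \(w_0 = \prod_{\beta \in B} s_\beta\).
\end{lemma}

\begin{proof}
We use induction on \(|\Phi|\), taking \(B = \emptyset\) if \(\Phi = \emptyset\). Let \(M\) be the set of roots at which \((\,\cdot\,,v)\) attains its maximum. If \(\beta \in M\) and \(\alpha\) is a positive root, then \(\alpha + \beta\) is neither zero nor a root, so that
\begin{equation} \label{eq:dominant}
(\alpha,\beta) \ge 0.
\end{equation}
If equality holds, then \(\alpha - \beta = s_\beta(\alpha + \beta)\) is not a root either, so \(\alpha\) and \(\beta\) are strongly orthogonal. Equality does hold for distinct \(\alpha, \beta \in M\), as otherwise \(\alpha - \beta\) would be a root orthogonal to \(v\).

Both \(M\) and the smaller root system \(\Phi' = \Phi \cap M^\perp\) are \(\theta\)-stable. Let \(B' \subset \Phi'\) be given by induction. Then \(B = M \cup B'\) is \(\theta\)-stable and strongly orthogonal. We claim that \(w = \prod_{\beta \in B} s_\beta\) makes every positive root \(\alpha\) negative. For \(\alpha \in \Phi'\) this is the induction hypothesis, because the reflections in \(M\) fix \(\Phi'\) pointwise. For \(\alpha \notin \Phi'\), there is \(\beta \in M\) with \((\alpha,\beta) > 0\). From \(w\beta = -\beta\) we get \((w\alpha,\beta) < 0\), so \(w\alpha\) is negative by~\eqref{eq:dominant}.
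\end{proof}

In particular, \(B\) is a basis of \(\ker(w_0+1)\) which is permuted by \(\theta\). Writing \(B/\theta\) for the set of orbits, we obtain
\begin{equation} \label{eq:orbits}
\dim U = |B/\theta|.
\end{equation}
Moreover, if \(\Omega \subset \Phi\) is any strongly orthogonal set, then \(\prod_{\alpha \in \Omega} s_\alpha\) acts as \(-1\) on the span of \(\Omega\). Lemma~\ref{lemma:bound} with \(\theta = 1\) gives \(|\Omega| \le \dim \ker(w_0+1)\), whence
\begin{equation} \label{eq:sork}
\sork \Phi = |B| = \dim \ker(w_0+1).
\end{equation}

\section{Free subgroup rank of semisimple Lie groups}
\label{section:semisimple}

We now prove Theorem~\ref{thm:semisimple}. Let \(G\) be a connected semisimple Lie group with Lie algebra \(\g_0\), and let \(\sigma\) be the conjugation of \(\g = \g_0 \otimes_\R \C\) that fixes~\(\g_0\).

\subsection{Preliminaries} \label{sec:prelim}

Choose a Cartan decomposition \(\g_0 = \mathfrak{k}_0 \oplus \mathfrak{p}_0\), and extend its Cartan involution \(\theta\) complex linearly to \(\g\). Let \(\mathfrak{t}_0\) be a maximal abelian subspace of \(\mathfrak{k}_0\). Its centralizer in \(\g_0\) is a Cartan subalgebra \(\mathfrak{h}_0 = \mathfrak{t}_0 \oplus \mathfrak{a}_0\) with \(\mathfrak{a}_0 \subset \mathfrak{p}_0\) \cite[Proposition~6.60]{Knapp}. Let \(\mathfrak{h}\) be the complexification of \(\mathfrak{h}_0\). On
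\[ E = \mathrm{i}\mathfrak{t}_0 \oplus \mathfrak{a}_0, \]
the roots are real and the Killing form is positive definite, so we regard \(\Phi = \Phi(\g,\mathfrak{h})\) as a subset of \(E\). The involution \(\theta\) acts orthogonally on \(E\), preserves \(\Phi\), and has fixed space \(\mathrm{i}\mathfrak{t}_0\). As \(\sigma = -\theta\) on \(E\), the root spaces satisfy
\begin{equation} \label{eq:sigma}
\sigma(\g_\alpha) = \g_{-\theta\alpha}.
\end{equation}

No root vanishes on \(\mathfrak{t}_0\), because the centralizer of \(\mathfrak{t}_0\) in \(\g\) is \(\mathfrak{h}\). We can thus choose \(v \in \mathrm{i}\mathfrak{t}_0\) orthogonal to no root, which puts us in the setting of Section~\ref{section:roots}. The simple roots form a basis of \(E\) that is permuted by \(\theta\) and by \(-w_0\), so the number of orbits in Theorem~\ref{thm:semisimple} equals \(\dim U\). Our task is to show that
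\begin{equation} \label{eq:main}
\nu(G) = \dim U.
\end{equation}

We use two standard conjugacy theorems, in which \(\Int\) denotes the group of inner automorphisms.
\begin{enumerate}[(I)]
\item \label{item:tori} Every compact torus in \(\Int(\g_0)\) is conjugate to a subgroup of \(\exp(\ad \mathfrak{t}_0)\). This combines the conjugacy of maximal compact subgroups \cite[Chapter~VI, Section~2]{Helgason} with that of their maximal tori \cite[Theorem~4.34]{Knapp}.
\item \label{item:weyl} Two elements of \(\mathfrak{h}\) that are conjugate under \(\Int(\g)\) are conjugate under~\(W\) \cite[Theorem~2.2.4]{CM}.
\end{enumerate}

\subsection{The upper bound}

Suppose that \(G\) contains \((F_2)^n\), and take subalgebras \(\mathfrak{s}_1, \ldots, \mathfrak{s}_n\) as in Proposition~\ref{prop:subalgebras}\,\eqref{item:three}. They commute and are center-free, so their sum is direct. Identify each \(\mathfrak{s}_j\) with \(\mathfrak{su}(2)\) or \(\mathfrak{sl}_2(\R)\). The resulting embedding \(\mathfrak{sl}_2(\C)^n \to \g\) integrates to a homomorphism
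\[ \varphi \colon \operatorname{SL}_2(\C)^n \longrightarrow \Int(\g). \]
The matrix \(J = \begin{psmallmatrix} 0 & 1 \\ -1 & 0 \end{psmallmatrix}\) lies in both \(\mathfrak{su}(2)\) and \(\mathfrak{sl}_2(\R)\), so its \(n\) copies span an \(n\)-dimensional subspace \(Y \subset \g_0\). The group \(\exp(\ad Y) = \varphi(\operatorname{SO}(2)^n)\) is a compact torus. By~\eqref{item:tori}, we may conjugate the \(\mathfrak{s}_j\) simultaneously so that \(Y \subset \mathfrak{t}_0\). Then \(X = \mathrm{i}Y\) is a subspace of \(E\) fixed pointwise by \(\theta\).

For \(d = \operatorname{diag}(\mathrm{i},-\mathrm{i})\) we have \(dJd^{-1} = -J\), so \(\varphi(d, \ldots, d)\) acts as \(-1\) on \(X\). By~\eqref{item:weyl}, it follows that \(-x \in Wx\) for all \(x \in X\). Lemma~\ref{lemma:bound} now gives \(n \le \dim U\).

\subsection{The lower bound}

Let \(B\) be as in Lemma~\ref{lemma:cascade}. For \(\beta \in B\), the root spaces \(\g_{\pm\beta}\) generate a subalgebra \(\mathfrak{l}_\beta \cong \mathfrak{sl}_2(\C)\). These subalgebras commute pairwise by strong orthogonality, and \(\sigma(\mathfrak{l}_\beta) = \mathfrak{l}_{\theta\beta}\) by~\eqref{eq:sigma}. Whether or not \(\theta\beta = \beta\), the algebra \(\mathfrak{l}_\beta + \mathfrak{l}_{\theta\beta}\) is thus semisimple and \(\sigma\)-stable, with real form
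\[ (\mathfrak{l}_\beta + \mathfrak{l}_{\theta\beta}) \cap \g_0. \]
We have found pairwise commuting nonzero semisimple subalgebras of \(\g_0\), one for each \(\theta\)-orbit in \(B\). Proposition~\ref{prop:subalgebras} and~\eqref{eq:orbits} give \(\nu(G) \ge \dim U\). This proves~\eqref{eq:main} and Theorem~\ref{thm:semisimple}. \qed

\section{Free subgroup rank of simple Lie groups}
\label{section:simple}

To deduce Theorem~\ref{thm:simple}, we keep the notation of Section~\ref{section:semisimple}, assume that \(\g_0\) is simple, and compare \eqref{eq:main} with~\eqref{eq:sork}.

\subsection{Proof of part~(i)}

If \(\g_0\) is complex, then \(\g\) is the sum of two simple ideals exchanged by \(\sigma\), each with root system \(\Phi(\g_0)\). By~\eqref{eq:sigma}, the involution \(\theta\) exchanges the two components of \(\Phi\), so it acts freely on \(B\). Hence
\[ \nu(G) = |B/\theta| = \tfrac{1}{2} \sork \Phi = \sork \Phi(\g_0). \]

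\subsection{Proof of parts~(ii) and~(iii)}

In these parts \(\Phi\) is irreducible, except that \(\mathfrak{so}(3,1)\) has type \(D_2 = A_1 \times A_1\). Recall from \cite[Plates~I--IX]{Bourbaki} that \(w_0 = -1\) in type \(D_{2k}\), which is also true for \(k = 1\), and that in every other irreducible type each diagram automorphism equals \(1\) or \(-w_0\).

If \(\Phi\) is not of type \(D_{2k}\), then \(\theta\) therefore acts on \(E\) as \(1\) or as \(-w_0\). Either way \(U = \ker(w_0+1)\), and \(\nu(G) = \sork \Phi\).

If \(\Phi\) is of type \(D_{2k}\), then \(\sork \Phi = 2k\) and \(U = \mathrm{i}\mathfrak{t}_0\), so \(\nu(G) = \rank \mathfrak{k}_0\). The algebra \(\g_0\) is isomorphic to \(\mathfrak{so}^*(4k)\) or to \(\mathfrak{so}(p,q)\) with \(p+q = 4k\) \cite[Theorem~6.105]{Knapp}. In the first case, \(\mathfrak{k}_0 \cong \mathfrak{u}(2k)\) has rank \(2k\). In the second, \(\mathfrak{k}_0 \cong \mathfrak{so}(p) \oplus \mathfrak{so}(q)\) has rank \(\lfloor p/2 \rfloor + \lfloor q/2 \rfloor\), which is \(2k\) if \(p, q\) are even and \(2k-1\) if they are odd. This completes the proof of Theorem~\ref{thm:simple}. \qed

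\begin{remark}
The explicit values in \cite[Proposition~4]{CK} also follow. By~\eqref{eq:sork}, the strong orthogonal rank counts the orbits of \(-w_0\) on the simple roots. It is thus \(\lceil r/2 \rceil\) for \(A_r\), it is \(r-1\) for \(D_r\) with \(r\) odd, it is \(4\) for \(E_6\), and it equals the rank in all other irreducible types.
\end{remark}

\begin{remark}
As in~\cite{CK}, the computation extends to any Lie group \(G\) with finitely many components: \(\nu(G)\) is the number of orbits in Theorem~\ref{thm:semisimple} for \(\g_0/\mathfrak{r}_0\), where \(\mathfrak{r}_0\) is the solvable radical. Indeed, after shrinking its factors, a subgroup \((F_2)^n\) lies in the unit component \(G^0\). The map \(G^0 \to \Aut(\g_0/\mathfrak{r}_0)\) has solvable kernel, so it is injective on each factor and can replace \(\Ad\) in the proof of Proposition~\ref{prop:subalgebras}. Conversely, \(\g_0/\mathfrak{r}_0\) embeds in \(\g_0\) as a Levi subalgebra, and the implications \eqref{item:ss} \(\Rightarrow\) \eqref{item:three} \(\Rightarrow\) \eqref{item:free} hold in every Lie group.
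\end{remark}

\end{document}
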